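\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand{\thesection}{\Roman{section}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\val}{\operatorname{val}}

\begin{document}
\title{\bf Permutations Balance Vectors as Well as Signs Do}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cooper asked for a study of permutations that are quasirandom with
respect to arbitrary families of sets. We reduce the existence of such
permutations to ordinary vector balancing. Given an $n\times n$ array of
vectors in the Euclidean unit ball, and any norm in which to measure
error, some permutation selects entries whose sum differs from its
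expectation by at most $60$ times the vector balancing constant. Up to
the factor $60$, this is best possible for every norm. With a larger
constant, a proportion $e^{-\eta n}$ of all permutations succeed. The
existence statement extends from the uniform matrix to every doubly
stochastic matrix with entries at least $c/n$. We deduce Koml\'os,
Beck--Fiala, Spencer, Banaszczyk and B\'ar\'any--Grinberg theorems for
permutations. In particular, two families of degrees $s$ and $t$ always
admit a permutation of discrepancy $O(\sqrt{st})$, independently of $n$,
and this is optimal.
\end{abstract}

\section{Introduction}

A random permutation $\sigma$ of $\Z_n$ sends, on average, $|A||B|/n$
elements of a set $A$ into a set $B$. Cooper \cite{Co} called $\sigma$
\emph{quasirandom} when this is nearly true for all intervals $A$ and $B$,
and showed that the least possible error has order $\log n$. His paper
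closes with three problems. The first, Graham's question of whether
finitely many pattern densities force quasirandomness, was answered by
Kr\'al' and Pikhurko \cite{KP}. The second, on permutations with
perfectly uniform pattern counts, was settled by Beniamini, Lavee and
Linial \cite{BLL}. The third asks what happens when intervals are replaced
by other families of sets. The first thing to decide there is how small
the error can be made.

It costs nothing to ask more generally. Place a vector $v_{ij}$ in each
cell of an $n\times n$ array, with one coordinate for each test that
$\sigma$ should pass. How close can $\sum_i v_{i\sigma(i)}$ be brought to
its mean $\frac1n\sum_{i,j}v_{ij}$? When the tests are the $d$ classes of
a partition of the cells, Aharoni et al.\ \cite{Ah} conjectured that some
permutation meets every class $F$ in at least $\lfloor |F|/n\rfloor-1$
cells, and proved this for $d\le 3$. Alon \cite{Al} obtained an error
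independent of $n$ but exponential in $d$. The closest earlier result is
that of Hogan, Scott and Tsarev \cite{HST}, who obtained $\ell_1$-error
$O(d^2)$ for vectors in the unit ball of $\ell_1^d$.

Much more is known when one chooses a sign for each vector instead of a
permutation \cite{BG,BF,Sp,Ba}. That line of work recently led to a proof
of the Koml\'os conjecture by Guo, Fang and Lu \cite{GFL}; see also
\cite{KL}. These theorems do not apply directly to permutations, because
the row and column sums must come out exactly right. We show that, in
fact, the two problems have the same answer up to a constant factor, in
every norm. For partitions, the error becomes an absolute constant. For
$\ell_1^d$, it becomes $O(d)$, which is the correct order.

Section II collects two facts about signs. Section III proves the main
theorem. The array is cut into smaller and smaller square blocks, with
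columns divided at random and rows divided by vector balancing. The random
division makes the vectors to be balanced short, so the errors form a
geometric series. In Section IV, the uniform matrix is replaced by any
doubly stochastic matrix with entries at least $c/n$. Neither of these
sections uses the Koml\'os theorem. Section V gives the applications,
including the one to Cooper's problem, and Section VI lists what remains
open.

\section{Balanced Vectors}

Throughout, $E$ is a finite-dimensional real vector space carrying a norm
$|\cdot|$, which measures the given vectors, and a norm $\|\cdot\|$, which
measures errors. The \emph{balancing constants} of this pair are
$$
\beta_N=\max_{|u_1|,\dots,|u_N|\le1}\ \min_{\xi\in\{\pm1\}^N}
\Big\|\sum_{r=1}^N\xi_ru_r\Big\|,\qquad \beta=\sup_N\beta_N .
$$
The sequence $\beta_N$ is nondecreasing, $\beta$ is finite \cite{BG}, and
$\|x\|\le\beta_1|x|$ for all $x$. Nothing is assumed about $\|\cdot\|$. Of
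$|\cdot|$ we require only that random signs produce some cancellation.

\begin{definition}
Let $T\ge1$ and $0<\alpha\le1/3$. The norm $|\cdot|$ has \emph{type}
$(T,\alpha)$ if, for all $a$, all $u_1,\dots,u_a\in E$, and independent
uniform signs $\xi_r$,
$$
\mathbb E\Big|\sum_{r=1}^a\xi_ru_r\Big|\le Ta^{1-\alpha}\max_r|u_r|.
$$
\end{definition}

Every Euclidean norm has type $(1,1/3)$, by the second moment. For
$1<p<\infty$, the norm of $\ell_p^d$ has a type that does not depend on
$d$.

The first lemma passes from choosing signs to choosing one vector from
each of several lists. It is the digit-by-digit rounding of Lov\'asz,
Spencer and Vesztergombi \cite{LSV}, in essentially the form given by
Bansal, Dadush, Garg and Lovett \cite{BDGL}.

\begin{lemma}\label{select}
Let $W_1,\dots,W_k$ be lists of vectors with $N$ entries in all, each list
of diameter at most $\rho$ in $|\cdot|$. Let $z_t$ be a convex combination
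of the entries of $W_t$. Then there are $w_t\in W_t$ with
$$
\Big\|\sum_t(w_t-z_t)\Big\|\le\rho\beta_N .
$$
\end{lemma}
\begin{proof}
There are finitely many selections, so by continuity we may assume that
all the convex weights are multiples of $2^{-q}$. If $q\ge1$, each list
has an even number of weights that are odd multiples of $2^{-q}$. Pair
them within each list. In each pair, move weight $2^{-q}$ from one entry
to the other, choosing the directions by balancing the differences of the
paired vectors. The total changes by at most $2^{-q}\rho\beta_N$ in
$\|\cdot\|$, and all weights become nonnegative multiples of $2^{-q+1}$.
Repeat until $q=0$ and add the errors.
\end{proof}

The second lemma, needed only in Section IV, lets us keep a few scalar
counters under control at the same time.

\begin{lemma}\label{counters}
Give $E\oplus\R^k$ the norms
$$
|(x,y)|=\max(|x|,\|y\|_\infty),\qquad
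\|(x,y)\|=\max(\|x\|/\beta,\|y\|_\infty).
$$
The balancing constant of this pair is at most $2^k$.
\end{lemma}
\begin{proof}
The case $k=0$ is the definition. For $k\ge1$, add a zero vector if the
number of vectors is odd, sort the vectors by their last coordinate, and
pair them consecutively. Paired vectors will receive opposite signs. Every
such signing has last coordinate at most $2$ in absolute value. The
differences have norm at most $2$, so by induction they can be signed with
error at most $2\cdot2^{k-1}$ in the other components.
\end{proof}

\section{Balanced Permutations}

An \emph{array} is a family $(v_{ij})_{i,j\in\Z_n}$ in $E$ with
$|v_{ij}|\le1$. For $\sigma\in S_n$ and an $n\times n$ matrix $P$, write
$$
V(\sigma)=\sum_iv_{i\sigma(i)},\qquad V(P)=\sum_{i,j}P_{ij}v_{ij}.
$$
Let $U$ be the matrix with all entries $1/n$, so that $V(U)$ is the mean
of $V(\sigma)$. Our main result is as follows.

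\begin{theorem}\label{main}
Suppose that $|\cdot|$ has type $(T,\alpha)$, and put
$C_0=(20+4\log_2T)/\alpha$. Thus $C_0=60$ for a Euclidean norm.
\begin{enumerate}
\item[(a)] For every array there is a $\sigma\in S_n$ with
$\|V(\sigma)-V(U)\|\le C_0\beta_n$.
\item[(b)] For each $\eta>0$ there is a $C=C(\eta,T,\alpha)$ such that, for
every array, at least $e^{-\eta n}n!$ permutations satisfy
$\|V(\sigma)-V(U)\|\le C\beta_n$.
\item[(c)] If $n$ is even, there is an array for which every permutation
has $\|V(\sigma)-V(U)\|\ge\beta_{n/2}$.
\end{enumerate}
\end{theorem}

The proof comes in three pieces: dividing the columns, dividing the rows,
and finishing inside small blocks.

A \emph{block} of size $s$ is a pair $(R,K)$ consisting of $s$ rows and
$s$ columns. Its \emph{mean} is
$$
\mu(R,K)=\frac1s\sum_{i\in R,\,j\in K}v_{ij}.
$$
A \emph{block system} is a collection of blocks whose row sets partition
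$\Z_n$ and whose column sets do too. Its mean is the sum of the means of
its blocks. To \emph{split} a block of size $s\ge2$ is to replace it by
$(R_0,K_0)$ and $(R_1,K_1)$, where $R=R_0\sqcup R_1$, $K=K_0\sqcup K_1$,
and the new sizes are $a=\lfloor s/2\rfloor$ and $b=\lceil s/2\rceil$,
respectively.

Once $K_0$ is chosen, set
$$
w_i=\frac1a\sum_{j\in K_0}v_{ij}-\frac1b\sum_{j\in K_1}v_{ij}
\qquad(i\in R).
$$
The average of row $i$ over $K$ exceeds its average over $K_1$ by
$(a/s)w_i$. Hence
\begin{equation}\label{change}
\mu(R_0,K_0)+\mu(R_1,K_1)-\mu(R,K)
=\sum_{i\in R}\Big(\mathbf 1_{R_0}(i)-\frac as\Big)w_i .
\end{equation}
This is linear in the choice of $R_0$. Put
$\rho(s)=\min(2,12Ts^{-\alpha})$, and call $K_0$ \emph{good} if
$|w_i|\le\rho(s)$ for every $i\in R$.

\begin{lemma}\label{columns}
In a block of size $s\ge2$, at least half of the choices of $K_0$ are good.
\end{lemma}
\begin{proof}
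The bound $|w_i|\le2$ always holds. Generate a uniform $K_0$ by choosing
$a$ disjoint pairs $\{j_r,j_r'\}$ of columns at random and then taking one
column from each pair by a fair coin. Condition on the pairs. Then
$$
w_i=\frac1a\sum_{r=1}^a\xi_r(v_{ij_r}-v_{ij'_r})+e_i,
$$
with independent uniform signs $\xi_r$. Here $e_i=0$ for even $s$, and
$|e_i|\le a(\frac1a-\frac1b)+\frac1b=\frac2b$ for odd $s$.

The norm of the signed sum has expectation at most $2Ta^{1-\alpha}$, and
changing one sign changes it by at most $4$. By the bounded differences
inequality \cite{Mc}, it exceeds its expectation by more than $\lambda$
with probability at most $e^{-\lambda^2/(8a)}$. Take
$\lambda^2=8a\ln(2s)$ and sum over the $s$ rows. With probability at least
$1/2$, every row satisfies
$$
|w_i|\le2Ta^{-\alpha}+\sqrt{8\ln(2s)/a}+|e_i|
\le3Ts^{-\alpha}+6s^{-1/3}+2s^{-1/3}\le12Ts^{-\alpha}.
$$
We used $a\ge s/3$, $\ln(2s)\le1.4s^{1/3}$, and $\alpha\le1/3$.
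\end{proof}

The union bound here is over the rows of one block. It involves neither
$n$ nor the dimension. The rows, on the other hand, are divided in all
blocks at once, so that the errors of different blocks cancel. For part
(b) we also record how far the choice is from uniform.

\begin{prop}\label{rows}
Suppose that every block of a block system has size at least $s\ge2$, and
let $g\ge1$ be an integer. There is a random way to split all the blocks
with the following properties.
\begin{enumerate}
\item The mean of the system always changes by at most
$(g+1)\rho(s)\beta_n$ in $\|\cdot\|$.
\item Each outcome is at most $2^{3n/s+n/g}$ times as likely as it would
be if all the sets $R_0$ and $K_0$ were uniform and independent.
\end{enumerate}
\end{prop}
\begin{proof}
In each block, independently, choose $K_0$ uniformly among the good sets.
Then $|w_i|\le\rho(s)$ for all rows $i$.

Each block of odd size will have a \emph{spare row} $i_*$, which is put
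into $R_1$. For the other rows write $\mathbf 1_{R_0}(i)=(1+\xi_i)/2$. The
right side of (\ref{change}) becomes
\begin{equation}\label{twoterms}
\frac12\sum_{i\ne i_*}\xi_iw_i+\frac12(\bar w-w_{i_*}),
\end{equation}
where $\bar w$ is the average of the $w_i$ in the block. In a block of
even size there is no spare row and no second term. Apply Lemma
\ref{select} to the lists $(-w_i/2)_{i\in R}$ of the odd blocks. It
chooses the spare rows so that the second terms add up to a vector of
norm at most $\rho(s)\beta_n$.

Next, in each block independently, put the other $2a$ rows in uniformly
random order and pair them consecutively. Divide the $a$ ordered pairs into
$\lceil a/g\rceil$ consecutive groups of at most $g$ pairs. To a group $G$
attach
$$
u_G=\frac12\sum_{(i,i')\in G}(w_i-w_{i'}),\qquad |u_G|\le g\rho(s).
$$
Choose signs $\xi_G$, for the groups of all blocks together, with
$\|\sum_G\xi_Gu_G\|\le g\rho(s)\beta_n$. Set $\xi_i=\xi_G$ and
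$\xi_{i'}=-\xi_G$ for $(i,i')\in G$. Each $R_0$ now has the right size,
and the first terms of (\ref{twoterms}) add up to $\sum_G\xi_Gu_G$. This
proves the first assertion.

For the second, prescribe $(R_0,K_0)$ in every block, and consider a block
of size $t$. The prescribed $K_0$ occurs with probability at most
$2/\binom ta$. Condition on all column sets and all spare rows. For any
fixed signs of the groups in this block, the random order makes $R_0$ a
uniform $a$-subset of the $2a$ rows. So the probability that \emph{some}
choice of signs produces the prescribed $R_0$ is at most
$$
2^{\lceil a/g\rceil}\Big/\binom{2a}a\le2^{2+a/g}\Big/\binom ta .
$$
These events are independent for different blocks. The ratio in question
is therefore at most the product of $2^{3+a/g}$ over the blocks, and there
are at most $n/s$ blocks.
\end{proof}

\begin{prop}\label{finish}
Suppose that every block of a block system has size at most $L$. There is
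a random permutation $\sigma$, mapping the rows of each block to its
columns, such that $V(\sigma)$ is always within $2L\beta_n$ of the mean of
the system. Each outcome is at most $\prod t$ times as likely as it would
be under independent uniform bijections, the product being over the block
sizes $t$.
\end{prop}
\begin{proof}
In a block of size $t$, take a uniformly random bijection from rows to
columns and compose it with the $t$ cyclic shifts of the columns. This
gives $t$ bijections, each uniformly distributed, which together use every
cell of the block once. Their vector sums average to the mean of the block
and form a list of diameter at most $2L$. Do this independently in all
blocks and apply Lemma \ref{select}. A prescribed bijection belongs to the
list of its block with probability at most $t/t!$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix an integer $L\ge2$. Start with the single block $(\Z_n,\Z_n)$, whose
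mean is $V(U)$. After $\ell$ rounds of splitting, every block has size
$s_\ell$ or $s_\ell+1$, where $s_\ell=\lfloor n/2^\ell\rfloor$. Apply
Proposition \ref{rows} with $s=s_\ell$ as long as $s_\ell\ge L$, and then
apply Proposition \ref{finish}. We use $s_\ell\ge2s_{\ell+1}$, together
with $1-2^{-x}\ge x/2$ for $0\le x\le1$.

For (a), take $L=2$ and $g=1$. At most $\log_2(6T)/\alpha$ rounds have
$s_\ell<(6T)^{1/\alpha}$, and each costs at most $4\beta_n$. The other
rounds cost at most
$4\beta_n\sum_{r\ge0}2^{-\alpha r}\le8\beta_n/\alpha$ together. The last
step costs $4\beta_n$. The total is at most $C_0\beta_n$.

For (b), take $g=\lceil s_\ell^{\alpha/2}\rceil$ in round $\ell$. Over the
rounds performed,
$$
\sum_\ell s_\ell^{-\alpha/2}\le\frac4\alpha L^{-\alpha/2}.
$$
Round $\ell$ costs at most $36Ts_\ell^{-\alpha/2}\beta_n$, so the error is
always at most $C\beta_n$ with $C=144T/\alpha+2L$. If $n<L$, every
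permutation meets this bound. Suppose that $n\ge L$, so that the final
blocks have size at least $\lfloor L/2\rfloor$.

Compare our process with the one in which all splits and all final
bijections are uniform. The latter is invariant under relabelling rows,
so its output is uniform on $S_n$. Since $\log_2t\le2\sqrt t$, the two
propositions show that any history of our process is at most $2^{\gamma n}$
times as likely as in the uniform one, where
$$
\gamma=\frac{16}\alpha L^{-\alpha/2}+\frac2{\sqrt{\lfloor L/2\rfloor}} .
$$
Our process therefore has at least $2^{-\gamma n}n!$ possible outputs.
Choose $L$ so that $\gamma\le\eta$.

For (c), let $u_1,\dots,u_{n/2}$ attain $\beta_{n/2}$, and give each its
own row. Fill that row with $u_i$ in half of the columns and $-u_i$ in the
other half. Fill the remaining rows with zeros. Then $V(U)=0$, and every
$V(\sigma)$ is a signed sum of the $u_i$.
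\end{proof}

\section{Doubly Stochastic Matrices}

A permutation can also be asked to imitate a nonuniform distribution of
mass. The next theorem says that a small uniform component is enough to
make this possible. The rest of the mass is unrestricted, and may be
concentrated on a sparse set of cells.

\begin{theorem}\label{birk}
Suppose that $|\cdot|$ has type $(T,\alpha)$, and let $0<c\le1$. If $P$ is
doubly stochastic with all entries at least $c/n$, then for every array
there is a $\sigma\in S_n$ with
$$
\|V(\sigma)-V(P)\|\le\big(4C_0+O(c^{-4})\big)\beta .
$$
\end{theorem}

All implied constants in this section are absolute. The plan is to set
aside a few rows and columns, round most of $P$ to a partial matching, and
use Theorem \ref{main} to join whatever is left to what was set aside.

We may assume that $n$ is even. Indeed, $n=1$ is trivial. For odd $n\ge3$,
set $\sigma(0)=0$ and pass to the matrix with entries
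$P_{ij}+P_{i0}P_{0j}/(1-P_{00})$, $i,j\ne0$. It is doubly stochastic, its
entries are at least $(c/2)/(n-1)$, and the passage changes the target by
$O(1)$ in $|\cdot|$.

Divide $\Z_n$ into halves $H_1$ and $H_2$. Let $h(i)$ be the index of the
half containing $i$, and $\bar h(i)$ the other index. Put
$$
\epsilon=c/4,\qquad\delta=\epsilon^2/(1-\epsilon)^2,\qquad m=\epsilon n/2 .
$$
For a matrix $Q$, define
$$
\Lambda(Q)_{ij}=\frac2n\Big(\sum_{j'\in H_{\bar h(j)}}Q_{ij'}
+\sum_{i'\in H_{\bar h(i)}}Q_{i'j}\Big).
$$

\begin{lemma}\label{fixed}
There is a doubly stochastic $Q$ with
$P=(1-2\epsilon)Q+\epsilon\Lambda(Q)$.
\end{lemma}
\begin{proof}
If $Q$ is doubly stochastic, then $\Lambda(Q)$ has entries in $[0,4/n]$
and all line sums equal to $2$. Hence
$Q\mapsto(P-\epsilon\Lambda(Q))/(1-2\epsilon)$ maps the doubly stochastic
matrices continuously into themselves. Apply Brouwer's theorem.
\end{proof}

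Work in $E\oplus\R^8$ with the norms of Lemma \ref{counters}. There
$\|z\|\le|z|$, and the balancing constant is at most $256$. Call the eight
new basis vectors $e_b,f_b,e'_b,f'_b$, for $b=1,2$.

Vectors $x,y\in[0,1]^n$ will describe the rows and columns that are set
aside. Define
$$
p_i^b=e_b+\frac1m\sum_{j\in H_b}y_jv_{ij},\qquad
q_j^b=f_b+\frac1m\sum_{i\in H_b}x_iv_{ij}.
$$
Thus $p_i^b$ represents sending row $i$ to the columns set aside in $H_b$,
and $e_b$ counts the rows so sent. The vector $q_j^b$ plays the same role
for column $j$. Both have norm at most $1/\epsilon$ in $|\cdot|$. Write
$p_{ij}=p_i^{\bar h(j)}$ and $q_{ij}=q_j^{\bar h(i)}$, and let
\begin{align*}
G_{ij}&=(1-x_i)(1-y_j)\big((1-\delta)v_{ij}+\delta(p_{ij}+q_{ij})\big)\\
&\qquad+(1-x_i)y_j\,p_{ij}+x_i(1-y_j)\,q_{ij},\\
Z(x,y)&=\sum_jy_je'_{h(j)}+\sum_ix_if'_{h(i)},\\
F(x,y)&=\sum_{i,j}Q_{ij}G_{ij}+Z(x,y).
\end{align*}
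Our target is $z=(V(P);m,\dots,m)$.

\begin{prop}\label{reserve}
There are $x,y\in\{0,1\}^n$ with $\|F(x,y)-z\|=O(1/\epsilon)$.
\end{prop}
\begin{proof}
When all $x_i$ and $y_j$ equal $\epsilon$, the choice of $\delta$ gives
$$
G_{ij}=(1-2\epsilon)v_{ij}+\epsilon(p_{ij}+q_{ij}).
$$
The $E$-component of $F$ is then
$V((1-2\epsilon)Q+\epsilon\Lambda(Q))=V(P)$, and each counter equals $m$.
So $F=z$ at this point.

The vector $p_{ij}$ depends only on coordinates of $y$ in the half
\emph{not} containing $j$, and similarly for $q_{ij}$. Hence $F$ is affine
in each of the four groups of variables $x|_{H_1}$, $x|_{H_2}$,
$y|_{H_1}$, $y|_{H_2}$ when the other three are fixed.

The coefficient of any one variable has norm $O(1/\epsilon)$. For $y_j$,
its explicit appearances in the $G_{ij}$ contribute $O(1/\epsilon)$,
because $\sum_iQ_{ij}=1$. Its appearances inside the vectors $p_{ij'}$
contribute at most $(n/2)/m=1/\epsilon$, and $Z$ contributes $1$. The case
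of $x_i$ is symmetric. Round the four groups in turn by Lemma
\ref{select}, using the list $(0,u)$ for a variable with coefficient $u$.
\end{proof}

Fix these $x$ and $y$. Call row $i$ \emph{reserved} if $x_i=1$, and column
$j$ reserved if $y_j=1$. A \emph{configuration} $\omega$ consists of a
matching $M$ between unreserved rows and unreserved columns, together with
a label in $\{1,2\}$ on each unreserved row or column that $M$ misses. To
\emph{cut} an edge $ij$ of $M$ is to delete it, label row $i$ by
$\bar h(j)$, and label column $j$ by $\bar h(i)$. For $0\le\kappa\le1$, put
$$
\val_\kappa(\omega)=\sum_{ij\in M}\big(\kappa v_{ij}
+(1-\kappa)(p_{ij}+q_{ij})\big)
+\sum_{i\text{ labelled }b}p_i^b+\sum_{j\text{ labelled }b}q_j^b .
$$
This is the expectation of $\val_1$ if each edge is cut with probability
$1-\kappa$.

The next proof merges matchings along alternating paths that have been cut
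into short pieces. This device comes from Arora, Frieze and Kaplan
\cite{AFK}; see also \cite{CVZ}. We make its choices with Lemma
\ref{select} instead of at random.

\begin{prop}\label{merge}
There is a configuration $\omega$ with
$$
\|\val_1(\omega)+Z(x,y)-F(x,y)\|=O\big(1/(\epsilon\delta)\big).
$$
\end{prop}
\begin{proof}
A permutation $\pi$ determines a configuration. Keep each edge $ij$ of
$\pi$ with both ends unreserved. If only $j$ is reserved, label row $i$ by
$\bar h(j)$. If only $i$ is reserved, label column $j$ by $\bar h(i)$. For
this configuration, $\val_{1-\delta}=\sum_iG_{i\pi(i)}$.

By Birkhoff's theorem, for some $N$ the matrix $Q$ is within entrywise
$\ell_1$-distance $1$ of an average of $2^N$ permutation matrices. Since
$|G_{ij}|\le2/\epsilon$, we obtain $2^N$ configurations whose average
$\val_{1-\delta}$ is within $2/\epsilon$ of $F-Z$.

Let $L_r=\lceil2r^2/\delta\rceil$. Define $\kappa_N=1-\delta$ and
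$\kappa_{r-1}=\kappa_r/(1-1/L_r)$. As $\sum_r1/L_r<\delta$, all the
$\kappa_r$ lie in $[0,1]$. We claim that $2^r$ configurations can be
replaced by $2^{r-1}$ configurations so that the new average of
$\val_{\kappa_{r-1}}$ is within $O(2^{-r}L_r/\epsilon)$ of the old average
of $\val_{\kappa_r}$.

Pair the configurations. In each pair, the two matchings together form a
multigraph of paths and cycles. Divide the edges of each component into
consecutive windows of $L_r$ edges, allowing one shorter window. In every
window consider the options of cutting one edge, each with weight $1/L_r$.
In a short window, add the option of cutting nothing, with the remaining
weight. Under these weights, the mean of $\val_{\kappa_{r-1}}$ after
cutting is exactly $\val_{\kappa_r}$ before cutting. Two options in a
window differ by at most $6/\epsilon$. Lemma \ref{select}, applied to all
windows of all pairs, chooses the cuts with total error $O(1/\epsilon)$.
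The error in the average is $O(2^{-r}/\epsilon)$.

Every full window has now lost an edge, so each component has at most
$3L_r$ vertices. On each component, including isolated vertices, we may
keep the edges and labels of either configuration of the pair. Any such
choices produce a configuration. The two options on a component differ by
at most $6L_r/\epsilon$. Apply Lemma \ref{select} with equal weights to all
components of all pairs. The error in the average is
$O(2^{-r}L_r/\epsilon)$, which proves the claim.

Apply the claim for $r=N,\dots,1$. The errors add up to
$O(1/(\epsilon\delta))$, and one configuration remains. Use Lemma
\ref{select} once more to keep or cut each of its edges, with weights
$\kappa_0$ and $1-\kappa_0$. This passes from $\val_{\kappa_0}$ to $\val_1$
with error $O(1/\epsilon)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{birk}]
Take $\omega$ from Proposition \ref{merge}, with matching $M$. Let $A_b$
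and $B_b$ be the rows and columns labelled $b$. Let $X_b$ and $Y_b$ be the
reserved rows and columns in $H_b$. By the last two propositions there is
a $k=O(c^{-3})$, with $k\ge1$, such that all eight of these sets have size
within $k$ of $m$, and
\begin{equation}\label{almost}
\Big\|\sum_{ij\in M}v_{ij}
+\frac1m\sum_{b=1}^2\Big(\sum_{A_b\times Y_b}v_{ij}
+\sum_{X_b\times B_b}v_{ij}\Big)-V(P)\Big\|\le k\beta
\end{equation}
in the original norm of $E$.

If $m\le k$, then $n=O(c^{-4})$, and any permutation has error at most
$2n\beta$. Otherwise, shrink each of the eight sets to size
$m'=\lceil m-k\rceil$, discarding at most $2k$ elements from each. The
four rectangles in (\ref{almost}) become blocks, with disjoint rows and
disjoint columns. Replacing the term of a rectangle by the mean of its
block changes the coefficients, in $\ell_1$-norm, by at most
$$
\frac{(m+k)^2-(m-k)^2}m+m'^2\Big(\frac1{m'}-\frac1m\Big)\le5k .
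$$
Apply Theorem \ref{main}(a) in each block. Together with $M$, the four
bijections leave at most $8k$ rows unmatched, and equally many columns.
Match these arbitrarily. The resulting permutation has error at most
$(k+20k+4C_0+8k)\beta$.
\end{proof}

Some dependence on $c$ is unavoidable, even when $|\cdot|$ is Euclidean
and $\|\cdot\|$ is the maximum norm, in which case $\beta=O(1)$ by Theorem
\ref{komlos} below. Let $n=k^2$ with $k\ge2$, and let $Q$ put weight $1/2$
on the cells $(i,i)$ and $(i,i+1)$. Call all other cells \emph{stray}.
Divide $\Z_n$ into $k$ intervals of length $k$. Use one coordinate to count
stray cells, and one for each interval to count its diagonal cells.

If $\sigma$ uses fewer than $k/2$ stray cells, some interval contains
neither a row nor a column of one. On that interval $\sigma(i)-i$ is
constant, so $\sigma$ uses either $0$ or $k$ of its diagonal cells. Thus
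every $\sigma$ has $\|V(\sigma)-V(Q)\|_\infty\ge k/2$. For $c=1/n$ and
$P=(1-c)Q+cU$, the error is at least $\frac12c^{-1/2}-2$.

\section{Quasirandomness for Families of Sets}

We now supply values of $\beta$. The first is the recent solution of the
Koml\'os conjecture \cite{GFL}. An elementary proof with a larger constant
appears in \cite{KL}.

\begin{theorem}[Guo, Fang and Lu]\label{komlos}
Any finite family of vectors in $\R^d$ of Euclidean norm at most $1$ has a
signed sum of maximum norm less than $3\sqrt{2\pi}$.
\end{theorem}

\begin{cor}\label{classical}
Let $v_{ij}\in\R^d$, and write $\Delta(\sigma)=V(\sigma)-V(U)$. In each of
the following cases, some $\sigma\in S_n$ satisfies the stated bound.
\begin{enumerate}
\item If $\|v_{ij}\|_2\le1$, then $\|\Delta(\sigma)\|_\infty\le452$.
\item If $\|v_{ij}\|_\infty\le1$, then
$\|\Delta(\sigma)\|_\infty\le452\sqrt d$.
\item If $\|v_{ij}\|_2\le1$ and $K$ is a symmetric convex body of standard
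Gaussian measure at least $1/2$, then $\Delta(\sigma)\in300K$.
\item If $\|v_{ij}\|_2\le1$, then $\|\Delta(\sigma)\|_2\le60\sqrt d$.
\item If $\|v_{ij}\|\le1$ in an arbitrary norm, then
$\|\Delta(\sigma)\|\le60d$ in the same norm.
\end{enumerate}
With constants depending only on $c$, the same statements hold when $U$ is
replaced by a doubly stochastic matrix with entries at least $c/n$.
\end{cor}
\begin{proof}
Apply Theorem \ref{main}(a), or Theorem \ref{birk}, with $|\cdot|$
Euclidean. The first case uses Theorem \ref{komlos}, and the second follows
by scaling. The third uses Banaszczyk's theorem \cite{Ba} that vectors in
the Euclidean unit ball have a signed sum in $5K$.

For the fourth, $\beta\le\sqrt d$. Indeed, a vertex of
$\{\xi\in[-1,1]^N:\sum\xi_ru_r=0\}$ has at most $d$ fractional coordinates,
and rounding these independently gives expected squared error at most $d$.
For the fifth, John's theorem gives a Euclidean norm with
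$|x|\le\|x\|\le\sqrt d\,|x|$, to which the fourth case applies.
\end{proof}

The standard basis of $\ell_1^d$ shows that $\beta_d=d$ when both norms
are $\ell_1$. So, by Theorem \ref{main}(c), the bound $O(d^2)$ of
\cite{HST} for $K_{n,n}$ improves to exactly the order $d$.

Theorem \ref{main}(b) adds that, in the first case, a random permutation
has error $O_\eta(1)$ with probability at least $e^{-\eta n}$. Exponential
decay cannot be avoided. Given a bound $C$, take an integer $k>C$ and an
even multiple $n$ of $k$. Put the rows in groups of $k$, and let $v_{ij}$ be
plus or minus the basis vector of the group of $i$, according to the half
in which $j$ lies. A permutation with error at most $C$ gives no group
constant signs. This has probability at most $(n+1)(1-2^{1-k})^{n/k}$.

For sets of cells we obtain the following.

\begin{cor}\label{sets}
Let $\mathcal F$ be a family of subsets of $\Z_n\times\Z_n$ in which each
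cell lies in at most $t$ sets. There is a $\sigma\in S_n$ such that
$$
\Big|\,|\{i:(i,\sigma(i))\in F\}|-\frac{|F|}n\Big|\le452\sqrt t
\qquad\text{for all }F\in\mathcal F .
$$
\end{cor}
\begin{proof}
Let $v_{ij}$ be the incidence vector of the cell $(i,j)$, divided by
$\sqrt t$.
\end{proof}

The case $t=1$ gives the fair representation conjectured in \cite{Ah} up
to an absolute additive constant, for any number of classes. It does not
give the conjectured constant $1$.

We return to Cooper's problem. For families $\mathcal A,\mathcal B$ of
subsets of $\Z_n$, put
$$
D_{\mathcal A,\mathcal B}(\sigma)=\max_{A\in\mathcal A,\,B\in\mathcal B}
\Big|\,|\sigma(A)\cap B|-\frac{|A||B|}n\Big| .
$$
The \emph{degree} of a family is the largest number of its sets with a
common element.

\begin{theorem}
If $\mathcal A$ and $\mathcal B$ have degrees at most $s$ and $t$, then some
$\sigma\in S_n$ has $D_{\mathcal A,\mathcal B}(\sigma)\le452\sqrt{st}$.
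Conversely, if $s,t\ge2$ are powers of $2$ and $n$ is an odd multiple of
$st/2$, there are such families with
$D_{\mathcal A,\mathcal B}(\sigma)\ge\sqrt{st}/8$ for every $\sigma$.
\end{theorem}
\begin{proof}
The upper bound is Corollary \ref{sets} for the sets $A\times B$.

For the lower bound, partition $\Z_n$ into $s$ equal classes $R_x$, and
also into $t$ equal classes $K_y$. Take Hadamard matrices $H$ and $H'$ of
orders $s$ and $t$. Let $A_a$ be the union of the $R_x$ with $H_{ax}=1$,
and $B_b$ the union of the $K_y$ with $H'_{by}=1$. For any $\sigma$, the
matrix
$$
X_{xy}=|\sigma(R_x)\cap K_y|-n/(st)
$$
has entries in $\Z+\frac12$ and zero line sums. Because the line sums
vanish,
$$
(HXH'^{\,T})_{ab}=4\big(|\sigma(A_a)\cap B_b|-|A_a||B_b|/n\big).
$$
The mean square of these $st$ numbers is $\sum_{x,y}X_{xy}^2\ge st/4$, so
one of them has absolute value at least $\sqrt{st}/2$.
\end{proof}

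The permutations found here can also be made strongly quasirandom in the
original sense. Write $D(\sigma)$ for $D_{\mathcal A,\mathcal B}(\sigma)$
when both families consist of all intervals.

\begin{cor}\label{both}
If $n\ge2$ and $\|v_{ij}\|_2\le1$, then some $\sigma\in S_n$ has both
$\|V(\sigma)-V(U)\|_\infty=O(1)$ and $D(\sigma)=O(\log^3n)$.
\end{cor}
\begin{proof}
Each cell lies in at most $k^2$ products of dyadic intervals, where
$k=\lceil\log_2n\rceil+1$. Append to $v_{ij}$ the incidence vector for
these products, divided by $k$. The new vectors have length at most
$\sqrt2$. Corollary \ref{classical} gives error $O(1)$ in the old
coordinates and $O(k)$ on each dyadic product. A product of two intervals
is a disjoint union of $O(k^2)$ dyadic products.
\end{proof}

\section{Conclusion}

The type of $|\cdot|$ was used only in Lemma \ref{columns}, but that lemma
fails for $\ell_1$. We do not know whether Theorem \ref{main}(a) holds with
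an absolute constant for every pair of norms. Nor do we know the right
dependence on $c$ in Theorem \ref{birk}, which lies between $c^{-1/2}$ and
$c^{-4}$.

Intervals raise two further questions. Can the bound $\log^3n$ in
Corollary \ref{both} be lowered to the optimal $\log n$ of \cite{Co}? And
if $\mathcal A$ is the family of all intervals while $\mathcal B$ has
degree $t$, is there always a permutation with
$D_{\mathcal A,\mathcal B}(\sigma)=O(\sqrt t)$? The latter is a Steinitz
problem for sparse vectors. The method of this paper does not settle it,
because the family of intervals has unbounded degree.

\end{document}
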